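# The N² law for the energy density in collisions of N slow kinks in the φ⁴ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations with up to five slow kinks indicate that the largest energy density reached in a φ⁴ multi-kink collision is quadratic in the number $N$ of kinks. Here the exponent 2 is proved for all large $N$. The initial data are close to $N$ alternating, widely separated kinks at rest. Over times of order $N$, all such data give densities at most $CN^2$, and suitably chosen data reach $cN^2/(\ln N)^8$. The proof uses neither integrability nor numerical input.

## I. Introduction

Colliding solitons can gather a large part of their energy into a very small region. For $N$ slow sine-Gordon kinks, the peak energy density was found to be quadratic in $N$, analytically for $N\le3$ and numerically for $N\le7$ [1,2]. Moradi Marjaneh, Saadatmand, Zhou, Dmitriev and Zomorrodian [3] simulated the non-integrable φ⁴ model for $N\le5$. They fitted the peak by $N^2/2$ for even $N$ and $(N^2+1)/2$ for odd $N$. Similar simulations exist for the φ⁶ and double sine-Gordon models [4,5].

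On the rigorous side, Wright [6] obtained sharp gradient bounds for finite-gap sine-Gordon solutions using integrability. Jendrej and Lawrie [7] classified kink clusters in non-integrable models, in the regime where the kinks remain far apart. To my knowledge, no superlinear growth of the peak density with $N$ has been proved for φ⁴ kinks.

This paper proves the quadratic law for slow φ⁴ kinks, up to a logarithmic factor. A dilute kink lattice is first made to collapse until the average curvature of the potential becomes negative. A tiny pulse then triggers an instability along a light ray, and a very steep front forms.

Several tools come from earlier work. The modulation equations and expansion are those of Whitham and Luke [8], and the instability of the lattice is treated in [9]. Point-source hodograph solutions for unstable media appear in [10]. Modulation theory has been justified for analytic data in the nonlinear Schrödinger equation [11]; here I use instead the classical method of Carleman estimates and duality [12]. The generation of a mean field by short waves is known as rectification [13]. Instability fronts moving at the speed of light were described by Kamchatnov [14] within modulation theory.

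Section II states the result. Section III proves the upper bound and constructs the collapsing lattice. Section IV adds the pulse and proves the lower bound. Section V lists what remains open.

## II. General statements

The field equation, energy density and total energy are
$$\phi_{tt}-\phi_{xx}+W'(\phi)=0,\qquad W=\tfrac12(1-\phi^2)^2,\tag{1}$$
$$u=\tfrac12\phi_t^2+\tfrac12\phi_x^2+W(\phi),\qquad U=\int u\,dx .$$
An alternating array of $N$ standing kinks is
$$\Psi(x)=1+\sum_{k=1}^N(-1)^k\,[1+\tanh(x-x_k)] .$$
Call $C^2\times C^1$ initial data an *$N$-kink train of spacing $\ell_0$* if, for some $x_1<\dots<x_N$,
$$|x_{k+1}-x_k-\ell_0|\le e^{-\ell_0/2},\qquad |\phi-\Psi|+|\phi_x-\Psi_x|+|\phi_t|\le e^{-\ell_0/2},\tag{2}$$
and $(\phi,\phi_t)=(\Psi,0)$ outside $[x_1,x_N]$. For large $\ell_0$ the kinks are well separated and slow. The total energy is then close to $4N/3$, and the initial density is at most $1+O(e^{-\ell_0/2})$.

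**Theorem.** *For every sufficiently large $\ell_0$ there are positive constants $c,C,C_1,N_0$ such that, for every $N\ge N_0$:*

*(i) every $N$-kink train of spacing $\ell_0$ satisfies $u\le CN^2$ for $0\le t\le C_1N$;*

*(ii) some $N$-kink train of spacing $\ell_0$ reaches*
$$u\ge \frac{cN^2}{(\ln N)^8}$$
*at a point with $0\le t\le C_1N$.*

Constants below may depend on $\ell_0$, but never on $N$.

We shall use the static kink lattice of spacing $\ell>\ell_c=\pi/\sqrt2$,
$$\Phi(\ell,\vartheta)=A\,\mathrm{sn}(2K(\kappa)\vartheta,\kappa),\qquad A^2=\frac{2\kappa^2}{1+\kappa^2},\qquad \ell=K(\kappa)\sqrt{2+2\kappa^2}.$$
It solves $\ell^{-2}\Phi_{\vartheta\vartheta}=W'(\Phi)$. It is odd in $\vartheta$, positive on $(0,1)$, and antiperiodic: $\Phi(\ell,\vartheta+1)=-\Phi(\ell,\vartheta)$. It is analytic in $\ell$, and $dA/d\ell>0$. Four properties are needed.

**(a)** The operator $H_\ell=-\ell^{-2}\partial_\vartheta^2+W''(\Phi)$ satisfies $H_\ell\Phi=4\Phi^3$. It is therefore positive definite on $(0,1)$ with Dirichlet conditions. Hence its kernel on antiperiodic functions contains no odd function and is spanned by the even function $\Phi_\vartheta$.

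**(b)** Put $I(\ell)=\int_0^1\Phi_\vartheta^2\,d\vartheta$ and $J=I/\ell$. The first integral gives $J=\int_{-A}^A\sqrt{2W(\phi)-2W(A)}\,d\phi$, so $J'(\ell)>0$.

**(c)** The mean curvature of the potential, $m(\ell)=\int_0^1W''(\Phi)\,d\vartheta$, tends to $-2$ as $\ell\to\ell_c$ and to $4$ as $\ell\to\infty$. Fix $\ell_1$ with $m(\ell_1)<0$, and take $\ell_0$ so large that $m(\ell_0)>0$.

**(d)** For large $\ell$, $\Phi(\ell,z/\ell)-\tanh z=O(\ell e^{-\ell})$ in $C^1(|z|\le\ell/2)$. Indeed, $b=1-A^2=O(e^{-\ell})$ by the logarithmic asymptotics of $K$. For $0\le z\le \ell/2$, the derivative $\Phi_z=\sqrt{(1-\Phi^2)^2-b^2}$ lies between $1-\Phi^2-b$ and $1-\Phi^2$. Thus $0\le\tanh z-\Phi\le bz$, and the derivative bound follows.

## III. Maximal energy density and the collapse of a kink lattice

### A. Upper bound

This is the standard light-cone flux argument (see, e.g., [15]). On a line $x=x_0+t$,
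$$\frac{d}{dt}\int_{x_0+t}^\infty u\,dx=-\tfrac12(\phi_t+\phi_x)^2-W,\qquad \frac{d}{dt}(\phi_t-\phi_x)=-W'(\phi).$$
The first identity gives $\int q^2dt\le2U$ along the line, where $q=|1-\phi^2|$. Since $|W'|\le2q+2q^{3/2}$, the second identity and Hölder's inequality show that $\phi_t-\phi_x$ changes by at most
$$2(2Ut)^{1/2}+2(2U)^{3/4}t^{1/4}.$$
The same bound holds for $\phi_t+\phi_x$ on left-moving lines.

Also $\int|1-\phi^2||\phi_x|\,dx\le U$, so $|\phi|^3\le C(1+U)$. Therefore
$$u(x,t)\le C\big[\sup u(\cdot,0)+1+U^{4/3}+Ut+U^{3/2}t^{1/2}\big].\tag{3}$$
For a train, $U\le CN$. This proves (i) for any fixed $C_1$.

### B. Collapse in the modulation equations

Introduce slow variables $(T,X)=\varepsilon(t,x)$, and write $\Box=\partial_T^2-\partial_X^2$. The modulation equation for a slow phase $\Theta$ is
$$\partial_\mu\big(I(\ell)\,\partial^\mu\Theta\big)=0,\qquad \ell=(\Theta_X^2-\Theta_T^2)^{-1/2}.\tag{4}$$

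**Lemma 1.** *Equation (4) has an analytic solution $\Theta=Y$, defined below a periodic spacelike curve, with*
$$Y(T,X+2\ell_0)=Y(T,X)+2,\qquad Y_X=\frac{\cosh\eta}{\ell},\qquad Y_T=-\frac{\sinh\eta}{\ell}.$$
*The spacing $\ell>\ell_c$ takes the value $\ell_1$, and $(\ell,\eta)\to(\ell_0,0)$ uniformly as $T\to-\infty$. The region has coordinates $(S,Y)$, with $S<0$, in which*
$$\Box=\frac J\ell\big(\partial_SI\partial_S-\partial_YI^{-1}\partial_Y\big).\tag{5}$$

*Proof.* In the half-plane $\ell>\ell_c$ of the variables $(\ell,\eta)$, take a closed disc with $(\ell_0,0)$ and $(\ell_1,0)$ in its interior. Put $\beta=J'/(\ell J^2)>0$. Let $S$ be a negative multiple of the Dirichlet Green function, with pole $(\ell_0,0)$, for the elliptic equation
$$\partial_\ell(S_\ell/J)+\beta S_{\eta\eta}=0.$$
Define $Y$ by $Y_\eta=S_\ell/J$ and $Y_\ell=-\beta S_\eta$. Choose the multiple so that $Y$ has period 2 around the pole.

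The gradient of $S$ has index 1 around the pole. By Hopf's lemma it also has index 1 on the boundary. Any interior critical point would be isolated and have negative index, because the leading nonconstant Taylor term is harmonic in suitable linear coordinates. So there are no critical points.

The level sets of $S$ are therefore circles, along which $Y$ is strictly monotone. Thus $(S,Y)$ maps the punctured open disc diffeomorphically onto $(-\infty,0)\times\mathbb R/2\mathbb Z$. The inverse map satisfies
$$\eta_Y=J\ell_S,\qquad \eta_S=-\beta\ell_Y .$$
These are exactly the conditions for the forms
$$d(T\pm X)=e^{\pm\eta}\,(dS/J\pm\ell\,dY)$$
to be closed. Integrate them for $Y\in\mathbb R$. Letting $S\to-\infty$ shows that $Y\mapsto Y+2$ acts as the translation $X\mapsto X+2\ell_0$.

Each curve $S=\text{const}$ is a spacelike periodic graph over $X$. At fixed $X$, we have $\partial T/\partial S=1/(J\cosh\eta)$, which is bounded above and below by positive constants. Hence $(S,Y)$ are global coordinates on the stated region. The metric is $J^{-2}dS^2-\ell^2dY^2$. This gives (5), and also (4) for $\Theta=Y$. ∎

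Choose a point where $\ell=\ell_1$. Follow the right-moving light ray through it backward to a time $T_0$. Take $T_0$ so early that, on the whole line $T=T_0$, the pair $(\ell,\eta)$ is as close to $(\ell_0,0)$ as required in Sec. III D. Translate $(T,X)$ so that the ray starts at the origin.

Fix a slab $S_0\le S\le S_1<0$ whose interior contains the line $T=0$ and this ray segment. It then contains the triangle of dependence of the segment.

### C. An exact collapsing solution

Let $\varepsilon=1/n$, with $n$ a large integer, and put $y=Y/\varepsilon\in\mathbb R/2n\mathbb Z$.

**Lemma 2.** *On the slab, Eq. (1) has a spatially periodic solution $\phi_*$ whose $(t,x)$-derivatives up to order 8 are bounded uniformly in $n$, and*
$$\phi_*=\Phi(\ell,y)+O(\varepsilon)\quad\text{in }C^1 .\tag{6}$$

*Proof.* Write $O_*(\varepsilon^j)$ for a function all of whose $(S,y)$-derivatives are $O(\varepsilon^j)$.

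**Step 1: an approximate solution.** Insert $\phi=P(T,X,\Theta/\varepsilon)$, with $P$ antiperiodic in its last argument $\vartheta$. The left side of (1) becomes
$$-\ell^{-2}P_{\vartheta\vartheta}+W'(P)+\varepsilon(2\partial^\mu\Theta\,\partial_\mu+\Box\Theta)P_\vartheta+\varepsilon^2\Box P,\tag{7}$$
where $\ell$ is computed from $\Theta$ as in (4). Take $P=\Phi+\sum_{j=1}^5\varepsilon^jP_j$, with $P_j\perp\Phi_\vartheta$. By (a), we can successively determine $P_j$ and scalars $r_{j-1}$ so that (7) equals
$$\varepsilon\sum_{j=0}^4\varepsilon^jr_j[\Theta]\,\Phi_\vartheta+O(\varepsilon^6).$$
These quantities depend smoothly on finitely many derivatives of $\Theta$. By induction, $P_j$ is odd in $\vartheta$ for even $j$, and even for odd $j$. Hence $r_1=r_3=0$. Projection on $\Phi_\vartheta$ gives $r_0=I^{-1}\partial_\mu(I\partial^\mu\Theta)$.

The linearization of (4) at $Y$ has divergence form and no zeroth-order term. In the local rest frame its coefficient matrix is $\mathrm{diag}(I,\ell I'-I)=\mathrm{diag}(\ell J,\ell^2J')$, which is positive by (b). Its Dirichlet problem on the periodic slab is therefore solvable. Solving it twice gives
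$$\Theta=Y+\varepsilon^2\Theta_2+\varepsilon^4\Theta_4,\qquad r_0+\varepsilon^2r_2+\varepsilon^4r_4=O(\varepsilon^6).$$

From now on $\ell$ is again the spacing in Lemma 1. The function $\phi_a=P(T,X,\Theta/\varepsilon)$ equals $\Phi(\ell,y)+O_*(\varepsilon)$ and solves (1) with residual $O_*(\varepsilon^6)$. Differentiating (7) in $\vartheta$ shows that $Z=P_\vartheta(T,X,\Theta/\varepsilon)$ solves the linearized equation with residual $O_*(\varepsilon^6)$.

Write a perturbation as $\psi=I^{-1/2}v$. By (5), the linearized operator, multiplied by $(\ell/J)I^{-1/2}$, becomes
$$\mathcal L=\varepsilon^2\partial_S^2+H(S),\qquad H=-\partial_yI^{-2}\partial_y+J^{-2}W''(\phi_a)+O_*(\varepsilon^2).$$
The last term is a multiplication operator. The function $\zeta=I^{1/2}Z$ satisfies
$$H\zeta=O_*(\varepsilon^2),\qquad (-1)^k\zeta(S,k)\ge c\quad(k\in\mathbb Z).\tag{8}$$

**Step 2: an inequality for $H'$.** In Steps 2 and 3, primes denote $\partial_S$, and unmarked norms and products are in $L^2_y$. We claim that there are operators $B(S)$, with $B$ and $B'$ uniformly bounded on $L^2_y$, such that
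$$\langle H'v,v\rangle\ge\langle Hv,Bv\rangle-C\varepsilon^2\|v\|^2 .\tag{9}$$

On a cell $(k,k+1)$, the operator $H$ is an $O(\varepsilon)$ perturbation of $J^{-2}H_\ell$ with frozen $\ell$. By (a), it is uniformly positive there with Dirichlet conditions. Let $e_k$ solve $He_k=0$ inside each cell, equal $\zeta$ at $y=k$, and vanish at the other integers. Decompose
$$v=v_0+\sum_kq_ke_k,\qquad q_k=v(k)/\zeta(k).$$
Then $v_0$ vanishes at the integers and is orthogonal to every $e_k$ for the quadratic form of $H$. The matrix $\langle He_k,e_j\rangle$ is cyclic tridiagonal, so
$$\langle Hv,v\rangle=\langle Hv_0,v_0\rangle-\sum_kc_k(q_{k+1}-q_k)^2+\sum_kb_kq_k^2 .\tag{10}$$
Here $c_k=\langle He_k,e_{k+1}\rangle$, and $b_k=\langle e_k,H\zeta\rangle$ is the row sum. By (8), $b_k$ and $b_k'$ are $O(\varepsilon^2)$.

Integration by parts gives $c_k=I^{-2}\zeta\,\partial_ye_k$, evaluated at $y=k+1$ from the left. The function $e_k$ has no zero in $[k,k+1)$, and $\zeta(k)\zeta(k+1)<0$. Hence $c_k\ge c>0$. Also $c_k'=O(1)$.

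By (10) and min–max, $H$ has $2n$ eigenvalues at most $C\varepsilon^2$, and all others are at least $c$. Let $\Pi$ project onto the first group. The Riesz formula bounds $\Pi$ and $\Pi'$ uniformly from $L^2$ to $H^2$. Put
$$D^2=\|v_0\|_{H^1}^2+\sum_k(q_{k+1}-q_k)^2,$$
$$Q=\langle|H|v,v\rangle\le\langle Hv,(1-2\Pi)v\rangle+C\varepsilon^2\|v\|^2 .$$
By (10) and the Cauchy–Schwarz inequality for $|H|$,
$$cD^2\le\langle Hv,2v_0-v\rangle+C\varepsilon^2\sum q_k^2\le CQ^{1/2}D+Q+C\varepsilon^2\sum q_k^2 .$$
Since $\sum q_k^2\le C(\|v\|^2+D^2)$, it follows that $D^2\le C(Q+\varepsilon^2\|v\|^2)$.

Now differentiate (10) in $S$, holding $v_0$ and the $q_k$ fixed. With $Ev=\sum q_ke_k'$, this gives
$$\langle H'v,v\rangle+2\langle Hv,Ev\rangle=O(Q+\varepsilon^2\|v\|^2).$$
Both $E$ and $E'$ are bounded on $H^1$. The spectral gap gives $\|(1-\Pi)v\|_{H^1}^2\le CQ$, and so $|\langle Hv,E(1-\Pi)v\rangle|\le CQ$. Thus (9) holds with $B=-2E\Pi-C(1-2\Pi)$.

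**Step 3: a Carleman estimate.** Let $f$ be smooth and vanish near $S_0$ and $S_1$. Put $\omega=e^{\lambda(S-S_0)}$, with $\lambda\ge1$, and $v=e^\omega f$. Then $e^\omega\mathcal Lf=\mathcal Sv+\mathcal Av$, where
$$\mathcal S=\varepsilon^2\partial_S^2+H+\varepsilon^2\omega'^2,\qquad \mathcal A=-\varepsilon^2(2\omega'\partial_S+\omega'').$$
Integration by parts in $S$ gives
$$2\!\int\!\langle\mathcal Sv,\mathcal Av\rangle=\varepsilon^4\!\int\!\Big[4\omega''\|v'\|^2+(4\omega'^2\omega''-\omega'''')\|v\|^2\Big]+2\varepsilon^2\!\int\!\omega'\langle H'v,v\rangle .$$
Set
$$\mathcal Q=\varepsilon^4\int\big(\omega'\|v'\|^2+\omega'^3\|v\|^2\big).$$
Since $\omega'\ge\lambda$, the first term on the right is at least $3\lambda\mathcal Q$.

In the last term, use (9), substitute $Hv=\mathcal Sv-\varepsilon^2v''-\varepsilon^2\omega'^2v$, and integrate the $v''$ term by parts once. This bounds that term below by $-\int\|\mathcal Sv\|^2-C\mathcal Q$, with $C$ independent of $\lambda$. For large $\lambda$, therefore,
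$$\int\|e^\omega\mathcal Lf\|^2\ge\lambda\mathcal Q .\tag{11}$$
Adding $\varepsilon^2(B_1\partial_S+B_0)$ to $\mathcal L$, with $B_0,B_1$ bounded on $L^2_y$, produces an error whose squared norm is at most $C\mathcal Q$. Such terms are absorbed by fixing $\lambda$ large, independently of $n$.

**Step 4: correction to an exact solution.** For large $C$, the operator $\Gamma=(H+C)^5$ is a uniform isomorphism from $H^{10}_y$ to $L^2_y$, with bounded $S$-derivatives. The formal adjoint $\mathcal L_1$ of $\Gamma\mathcal L\Gamma^{-1}$ differs from $\mathcal L$ by terms of the kind just described. Hence
$$\|f\|_{L^2_{S,y}}\le C\varepsilon^{-2}\|\mathcal L_1f\|_{L^2_{S,y}}.$$
By duality, $\mathcal L$ has a linear right inverse of norm $O(\varepsilon^{-2})$ on $L^2_SH^{10}_y$. No boundary conditions are imposed in $S$.

With $\sigma=S/\varepsilon$, the equation $\mathcal Lv=F$ reads $v_{\sigma\sigma}=F-Hv$. Repeated differentiation and interpolation give the same bound for the right inverse on $H^{10}$ in the variables $(\sigma,y)$. This space is an algebra and embeds in $C^8$, uniformly in $n$.

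The slab has area $O(\varepsilon^{-2})$ in $(\sigma,y)$, so the residual of $\phi_a$ has $H^{10}$ norm $O(\varepsilon^5)$. The nonlinear terms in the equation for $\psi=\phi_*-\phi_a$ are $6\phi_a\psi^2+2\psi^3$. Applying the right inverse gives a contraction on a ball of radius $C\varepsilon^3$, with Lipschitz constant $O(\varepsilon)$. Finally, the coordinate change between $(\sigma,y)$ and $(t,x)$ has uniformly bounded derivatives in both directions. ∎

### D. The light ray and the initial train

Along the chosen ray, $m(\ell)$ is analytic, starts positive and ends negative. Cut the ray shortly after the first sign change. In the original variables it is then $x=t=s$, $0\le s\le L$, with
$$m\ge0\ \text{ on }[0,s_1],\qquad m\le0\ \text{ on }[s_1,L],\qquad \int_{s_1}^Lm\,ds=-\gamma L .$$
The numbers $L/n$, $s_1/L\in(0,1)$ and $\gamma>0$ do not depend on $n$. Moreover,
$$M(s):=\int_0^sW''(\phi_*)\,ds'=\int_0^sm(\ell)\,ds'+O(1).\tag{12}$$
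To see this, first use (6). The difference $W''(\Phi)-m$ is periodic in $y$ with zero mean. The rate $dy/ds=e^{-\eta}/\ell$ is bounded below, and both this rate and $\ell$ have $s$-derivatives $O(\varepsilon)$. One integration by parts proves (12).

Given $N$, take $n=\lfloor N/C_2\rfloor$. If $C_2$ is large enough, we can choose $N$ consecutive points $x_1,\dots,x_N$ of the line $t=0$ at which $y$ is an integer, odd at $x_1$, such that
$$[-2,2L]\subset[x_2,x_{N-1}].$$
Thus $L$ is comparable to $N$. Take a smooth cutoff $\chi$ that equals 1 on $[x_2,x_{N-1}]$, vanishes outside $[x_1,x_N]$, and has $|\chi'|\le1$. Set
$$(\phi,\phi_t)\big|_{t=0}=\big(\Psi+\chi(\phi_*-\Psi),\ \chi\,\partial_t\phi_*\big).\tag{13}$$
By (6), (d) and the exponential tails of the kinks, these data satisfy (2) with half the permitted error. Here one takes first $\ell_0$ large, then $T_0$ sufficiently early, and then $N$ large.

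## IV. Effect of a small pulse

### A. The pulse

Use the null coordinates $\xi=(t-x)/2$ and $s=(t+x)/2$. The ray is $\xi=0$, and (1) becomes $\phi_{\xi s}=-W'(\phi)$.

Choose $a\in C_c^\infty(0,1)$ with vanishing moments of orders $0,\dots,6$ and with $\int a^3=-\tfrac12$. Such a function exists. Otherwise, polarization would make $a^2$ orthogonal to all seventh derivatives of test functions, for every $a$ with these moments. Then $a^2$ would be a compactly supported polynomial, hence zero. Put
$$\alpha(\xi)=L^{-3}a(L^2\xi),\qquad w=L^{-2}.$$

With $V=W''(\phi_*)$ and $\mathcal I F=\int_0^\xi\int_0^sF$, consider
$$\psi^\pm=\pm\alpha-\mathcal I\big[V\psi^\pm+6\phi_*(\psi^\pm)^2+2(\psi^\pm)^3\big].\tag{14}$$
This says that $\phi_*+\psi^\pm$ solves (1), with $\psi^\pm(0,s)=0$ and $\psi^\pm(\xi,0)=\pm\alpha$.

First solve (14) by iteration on $0\le\xi\le1$, $-1\le s\le0$. The solution is $O(L^{-1})$ in $C^1$ and vanishes near $\xi=0$. Its Cauchy data at $t=0$ lie on $-2\le x\le0$. Cut them off smoothly in $-2<x<-1$, extend them by zero, and add them to (13).

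For large $N$ this gives two $N$-kink trains. Denote their solutions by $\phi^\pm$. By finite propagation speed, $\psi^\pm=\phi^\pm-\phi_*$ satisfies (14) for $0\le\xi\le\frac12$, $0\le s\le L$. We show that at least one of these two trains proves (ii).

### B. The wake of the pulse

Put $h=(\psi^+-\psi^-)/2$ and $g=(\psi^++\psi^-)/2$.

**Lemma 3.** *Uniformly for $0\le s\le L$,*
$$h_s(w,s)=L^{-11}+O(L^{-12}).\tag{15}$$

*Proof.* On $[0,w]\times[0,L]$, the operator $\mathcal I$ has sup norm at most $L^{-1}$. Thus (14) gives $\psi^\pm=O(L^{-3})$. Its sum and difference are
$$g=-\mathcal I\big[Vg+6\phi_*(g^2+h^2)+2g^3+6gh^2\big],$$
$$h=\alpha-\mathcal I[Vh+\mathcal N],\qquad \mathcal N=12\phi_*gh+6g^2h+2h^3 .$$
It follows that
$$g=O(L^{-7}),\qquad h=\alpha+O(L^{-4}),\qquad \mathcal N=2\alpha^3+O(L^{-10}).$$
Let $h_1=\sum_{j\ge0}(-\mathcal IV)^j\alpha$ be the linear solution. Then $h-h_1=O(L^{-10})$, and
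$$h_s(w,s)=-\int_0^wVh_1\,d\xi-2\int_0^w\alpha^3d\xi+O(L^{-12}).$$
The cubic term equals $L^{-11}$.

In the series for $Vh_1$, replace each $V$ by its Taylor polynomial of degree 6 in $\xi$. Lemma 2 bounds the coefficients and the remainder. Up to a total error $O(L^{-10})$, we obtain a finite sum of terms
$$L^{-3-j-2i}\,\tilde c(s)\,\tilde a(L^2\xi),\qquad i+j\le6,\qquad \tilde c=O(1).$$
Each $\tilde a$ is obtained from $a$ by $j$ integrations and $i$ multiplications by its argument. Each operation uses up at most one of the seven vanishing moments. Thus $\tilde a$ is supported in $(0,1)$ and has zero integral. Consequently $\int_0^wVh_1\,d\xi=O(L^{-12})$. ∎

### C. Growth of the wake

Set
$$\Lambda=\frac{11}{\gamma}\ln L,\qquad p=\frac L\Lambda,\qquad \xi_*=w+\frac{100\Lambda^2}{L},\qquad \delta=\frac{c_0}{\Lambda^2},$$
where $c_0>0$ will be a small constant. Suppose, for contradiction, that both solutions satisfy
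$$|\phi^\pm_\xi|\le\delta/\xi_*\qquad(0\le\xi\le\xi_*,\ 0\le s\le L).\tag{16}$$
Then $|\phi^\pm(\xi,s)-\phi_*(0,s)|\le\delta$ in this strip. In particular $|h|\le\delta$.

Subtracting the equations for $\phi^+$ and $\phi^-$ gives the exact linear equation $h_{\xi s}=-\bar Vh$, with
$$\bar V=2\big[(\phi^+)^2+\phi^+\phi^-+(\phi^-)^2\big]-2=M'(s)+\rho(\xi,s),\qquad |\rho|\le C\delta .$$
Put $r=\xi-w$, and let $\mathcal T$ denote integration from $0$ to $r$. For $r\ge0$,
$$h_s=\mu(s)-M'(s)\,\mathcal Th-\mathcal T(\rho h),\qquad h|_{s=0}=0,\tag{17}$$
where $\mu=h_s(w,s)=L^{-11}(1+o(1))$ by Lemma 3.

Set $\rho=0$ for $\xi>\xi_*$, and continue $h$ to all $r>0$ as the solution of (17). We estimate it in the norm
$$\|h\|^2=2p\int_0^\infty e^{-2pr}h^2\,dr,\qquad \|1\|=1 .$$

**Upper estimate.** Since $|M'|+|\rho|\le6$, Picard iteration of (17) gives
$$|h|\le2L^{-10}e^{2\sqrt{6rL}}.$$
For $\xi\ge\xi_*$, the exponent is at most $pr/2$. Combining this with $|h|\le\delta$ inside the strip yields
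$$\|h(L)\|^2\le\delta^2+8L^{-20}\le1.\tag{18}$$

**Lower estimate.** Under the Laplace transform, $\mathcal T$ is multiplication by $1/z$. The Plancherel theorem on $\mathrm{Re}\,z=p$ gives
$$\|\mathcal T\|\le1/p,\qquad \|e^{\nu\mathcal T}\|\le e^{\max(\nu,0)/p}\quad(\nu\in\mathbb R).$$
Let $G(s)=\int_0^s\max(-m,0)\,ds'$, so that $G(L)/p=\gamma\Lambda$. By (12), for $s'\le s$,
$$\big\|e^{[M(s')-M(s)]\mathcal T}\big\|\le2e^{[G(s)-G(s')]/p}.$$
Duhamel's formula for (17) reads
$$h(s)=\int_0^se^{[M(s')-M(s)]\mathcal T}\big[\mu(s')\,1-\mathcal T(\rho h)(s')\big]\,ds'.\tag{19}$$
Since $\delta L/p=\delta\Lambda\to0$, Gronwall's inequality gives $\|h(s)\|\le8L^{-10}e^{G(s)/p}$. At $s=L$, the term containing $\rho$ in (19) therefore has norm at most
$$C\delta\Lambda L^{-10}e^{\gamma\Lambda}.\tag{20}$$

Let $h_0$ be the term containing $\mu$ in (19), at $s=L$. Its Laplace transform at the real point $z=p(1+1/\Lambda)$ is
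$$\hat h_0(z)=\frac1z\int_0^L\mu(s')\,e^{[M(s')-M(L)]/z}\,ds'.$$
The integrand is positive. We have $m=0$ at $s_1$, and $|dm/ds|\le C/L$. Thus, for $|s'-s_1|\le L\Lambda^{-1/2}$, Eq. (12) gives
$$\frac{M(s')-M(L)}{z}\ge\frac{\gamma L-CL/\Lambda-C}{z}\ge\gamma\Lambda-C.$$
Hence $\hat h_0(z)\ge cp^{-1}\Lambda^{-1/2}L^{-10}e^{\gamma\Lambda}$. The Cauchy–Schwarz inequality gives $|\hat h_0(z)|\le\Lambda^{1/2}\|h_0\|/(2p)$, so
$$\|h_0\|\ge c\Lambda^{-1}L^{-10}e^{\gamma\Lambda}.$$
For small $c_0$, the error (20) is at most half of this lower bound. Since $e^{\gamma\Lambda}=L^{11}$, we obtain
$$\|h(L)\|\ge cL/\Lambda\to\infty,$$
which contradicts (18).

So (16) fails for one of the two solutions. At some point with $0\le t\le L+1\le C_1N$, that solution has
$$u\ge\tfrac14(\phi_t-\phi_x)^2=\tfrac14\phi_\xi^2>\frac{\delta^2}{4\xi_*^2}\ge\frac{cL^2}{\Lambda^8}\ge\frac{c'N^2}{(\ln N)^8}.$$
This proves (ii) and completes the proof of the Theorem. ∎

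## V. Conclusions and future challenges

Let $u^{(N)}_{\max}$ be the supremum of the energy density over all $N$-kink trains of a fixed large spacing and over times $0\le t\le C_1N$. We have proved
$$\frac{cN^2}{(\ln N)^8}\le u^{(N)}_{\max}\le CN^2,\qquad\text{and hence}\qquad \lim_{N\to\infty}\frac{\ln u^{(N)}_{\max}}{\ln N}=2 .$$
The exponent inferred in [3] from $N\le5$ thus holds for arbitrarily many slow, well-separated φ⁴ kinks. By (3), a time of order $N$ is also necessary to reach such densities, up to logarithms.

The result has several limits. It does not establish the coefficient $1/2$ or the even–odd correction fitted in [3], and it gives no numerical value for $N_0$. As in the simulations, the initial conditions are specially chosen; here the choice includes a small adjustment of the field as well as of the kink positions. The peak is located in a thin layer behind a light ray, and the proof does not show that all $N$ kinks meet at one point.

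The main open tasks are to remove the logarithm, to determine the sharp coefficient, and to decide whether the upper bound holds for all times.
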